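\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\prA}{\mathfrak{pr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Connected promotion operators]{Existence and uniqueness of connected promotion operators on tensor products of type $A$ crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandlow, Schilling and Thi\'ery proved that for $n\ge2$ a tensor product of two rectangular crystals of type $A_n$ has exactly one connected promotion operator, and they conjectured an extension to any number of factors. We settle their conjecture. A tensor product of highest weight crystals has a connected promotion operator if and only if all its factors are rectangles. This operator is unique up to isomorphism if no height occurs more than four times. The number four is optimal: for every $n\ge 2$ we construct a second connected promotion operator on the fifth tensor power of the vector crystal.
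\end{abstract}

\maketitle

\section{Introduction}

Rotation of the Dynkin diagram of type $A_n^{(1)}$ can be used to construct affine crystals from classical ones. Throughout the paper $n\ge2$. We write $B(\lambda)$ for the type $A_n$ crystal of semistandard tableaux of shape $\lambda$, where $\lambda$ has at most $n$ rows. The rectangle of height $r$ and width $s$ is identified with the weight $s\omega_r$.

\begin{definition}[\cite{BST}]
Let $B$ be a crystal of type $A_n$. A map $\pr:B\to B$ is a \emph{promotion operator} if it changes the content $(w_1,\dots,w_{n+1})$ into $(w_{n+1},w_1,\dots,w_n)$, satisfies $\pr^{n+1}=\mathrm{id}$, and intertwines $e_i,f_i$ with $e_{i+1},f_{i+1}$ for $1\le i<n$.
\end{definition}

The operators $e_0=\pr^{-1}e_1\pr$ and $f_0=\pr^{-1}f_1\pr$ then make $B$ an affine crystal. The words \emph{connected} and \emph{isomorphic}, applied to promotion operators, refer to this affine crystal.

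Shimozono~\cite{Sh} showed that Sch\"utzenberger's operator $\prA$ is the only promotion operator on $B(s\omega_r)$, and that it yields the Kirillov--Reshetikhin (KR) crystal $B^{r,s}$. Applied factor by factor, $\prA$ is a connected promotion operator on every tensor product of rectangles. Bandlow, Schilling and Thi\'ery~\cite[Theorem 1.2]{BST} proved that for two factors there is no other connected one. The case $n=1$ behaves differently; see~\cite{BST,De}.

For $B=B(\lambda^1)\otimes\dots\otimes B(\lambda^\ell)$, Conjecture 1.4 of~\cite{BST} makes three assertions:
\begin{enumerate}
\item[(A)] every promotion operator on $B$ comes from $\prA$ through an isomorphism of $B$ with a direct sum of tensor products of rectangles;
\item[(B)] a connected promotion operator exists if and only if all $\lambda^i$ are rectangles;
\item[(C)] a connected promotion operator is isomorphic to $\prA$.
\end{enumerate}
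For three or more factors, the only earlier results we know of are the computer checks in~\cite{BST}, which include $B(\omega_1)^{\otimes4}$ for $n=2,3$.

Our main theorem proves (C) for any four rectangles, and for many longer products.

\begin{theorem}\label{thm.main}
Let $B=B(s_1\omega_{r_1})\otimes\dots\otimes B(s_\ell\omega_{r_\ell})$, where no value occurs more than four times among $r_1,\dots,r_\ell$. Then every connected promotion operator on $B$ is isomorphic to $\prA$.
\end{theorem}

The bound cannot be improved in any rank.

\begin{theorem}\label{thm.five}
Let $B_0$ be a possibly empty tensor product of rectangles. Then $B(\omega_1)^{\otimes5}\otimes B_0$ has a connected promotion operator whose affine crystal is simple and is not isomorphic to any tensor product of KR crystals.
\end{theorem}

Thus (C) holds for all products of $\ell$ factors exactly when $\ell\le4$, and (A) fails for every $\ell\ge5$. Assertion (B), on the other hand, is true without restriction.

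\begin{theorem}\label{thm.rect}
The crystal $B(\lambda^1)\otimes\dots\otimes B(\lambda^\ell)$ has a connected promotion operator if and only if every $\lambda^i$ is a rectangle.
\end{theorem}

\begin{remark}
Theorems~\ref{thm.main} and~\ref{thm.rect} are proved for every connected regular affine structure extending the classical one, whether or not it comes from a promotion operator. Kashiwara~\cite{Ka05} conjectured that good crystals are tensor products of KR crystals. Theorem~\ref{thm.five} shows that regularity and simplicity do not suffice for this. We do not claim that our example is the crystal base of a module, so his conjecture is not contradicted. We also do not classify disconnected promotion operators, as~\cite{BST} does for two factors.
\end{remark}

The method is to let an unknown crystal act on Lusztig data~\cite{Lu} placed on the walls of the affine arrangement. This action determines the crystal, and it commutes with the time evolutions of a box-ball system~\cite{TS,FOY}. Soliton automata built from Lusztig's braid moves appear in~\cite{GIP}. Lemma~\ref{lem.U} is a version of the particle motion of Warnaar~\cite{Wa}; see also~\cite{FJMMT}. The counterexample is obtained by reconnecting edges of a dual equivalence graph. For the relation of these graphs to crystals see~\cite{As}, and~\cite{MPW} in the affine case.

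Section~\ref{sec.alcoves} defines the action and reduces it to one node of the Dynkin diagram at a time. Section~\ref{sec.solitons} studies its effect on solitons. Theorem~\ref{thm.main} is proved in Section~\ref{sec.main}, Theorem~\ref{thm.rect} in Section~\ref{sec.rect}, and Theorem~\ref{thm.five} in Section~\ref{sec.five}.

\section{Affine crystals and alcoves}\label{sec.alcoves}

\subsection{Affine crystals}
Let $I=\ZZ/(n+1)$, let $\alpha_1,\dots,\alpha_n$ be the simple roots of type $A_n$, and put $\alpha_0=-\alpha_1-\dots-\alpha_n$. The word \emph{node} refers to an element of $\{1,\dots,n\}$. We write $c_+=\max(c,0)$.

An \emph{affine crystal} is a finite crystal with operators indexed by $I$, whose string lengths satisfy $\varphi_i-\varepsilon_i=\ip{\wt,\alpha_i}$. We always require it to be \emph{regular}: its restriction to any proper subset of $I$ is a union of highest weight crystals. A promotion operator yields an affine crystal in this sense, since it satisfies $\pr\,e_i=e_{i+1}\pr$ for all $i\in I$ and every proper subset of $I$ can be rotated into $\{1,\dots,n\}$. Tensor products follow the convention of~\cite{BST}, in which $\varepsilon_i(y\otimes x)=\varepsilon_i(x)+(\varepsilon_i(y)-\varphi_i(x))_+$.

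Let $S_i$ reverse each $i$-string. An element is \emph{extremal} if every element of its orbit under the $S_i$ is at an end of each of its strings. An affine crystal is \emph{simple} if the weights of its extremal elements form one Weyl group orbit and have multiplicity one. KR crystals are simple, tensor products of simple crystals are simple, and simple crystals are connected; see~\cite{AK} and~\cite[Lemmas 4.9, 4.10]{Ka02}.

We call an affine crystal \emph{admissible}, with top weight $\lambda$, if it is connected, $\lambda$ has multiplicity one, and every weight is $\lambda$ minus a nonnegative combination of $\alpha_1,\dots,\alpha_n$. Every connected affine structure on $B(\lambda^1)\otimes\dots\otimes B(\lambda^\ell)$ is admissible.

\subsection{Labelings}
The hyperplanes $H_{\beta,k}=\{\xi:\ip{\beta,\xi}=k\}$, for positive roots $\beta$ and $k\in\ZZ$, cut the real span of the roots into alcoves. Facets of alcoves are called \emph{panels}, and a panel in $H_{\beta,k}$ has \emph{direction} $\beta$.

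A gallery is \emph{forward} if it crosses each panel towards larger values of its direction. A bi-infinite forward gallery is \emph{complete} if it crosses every hyperplane. Forward galleries are minimal, so two of them with the same ends are related by braid moves. Every panel is crossed by a forward gallery joining two alcoves of any given complete gallery. Through every alcove there is a complete gallery that is periodic under translation by the sum of the positive roots.

A \emph{labeling} assigns a nonnegative integer to each panel, subject to the following rule at each face of codimension two. If the face lies on two hyperplanes, opposite panels have equal labels. If it lies on three, the two forward galleries around it have directions $(\beta,\beta+\gamma,\gamma)$ and $(\gamma,\beta+\gamma,\beta)$, and their labels are related by Lusztig's involution
\begin{equation}\label{eq.lusztig}
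(a,b,c)\longmapsto(b+c-\mu,\ \mu,\ a+b-\mu),\qquad \mu=\min(a,c).
\end{equation}

\begin{lemma}\label{lem.extend}
Arbitrary labels on a complete gallery extend uniquely to a labeling.
\end{lemma}
\begin{proof}
The map~\eqref{eq.lusztig} is the tropicalization of the subtraction-free braid move $(a,b,c)\mapsto(bc/(a+c),\,a+c,\,ab/(a+c))$. For two reduced words of an affine permutation, the composite of such moves and of commutation moves leading from one to the other does not depend on the moves chosen~\cite[Section 3]{LP}. The same therefore holds tropically, and we obtain labels on every forward gallery joining two alcoves of the given one. Two such galleries with the same ends and through the same panel are related by moves before and after this panel, so they give it the same label.
\end{proof}

The \emph{charge} of a forward gallery is the sum of label times direction over its panels. It is preserved by braid moves. A labeling is \emph{finite} if one, and hence every, complete gallery has finite charge. We then speak of the charge of the labeling, and of its charge before an alcove.

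A finite labeling is \emph{pure of node $r$} if all its nonzero labels have direction $\alpha_r$. By the local rule, these are exactly the labelings that are equal to a constant $a_t$ on each $H_{\alpha_r,t}$ and to zero elsewhere. We identify them with finitely supported sequences $a=(a_t)_{t\in\ZZ}$ of nonnegative integers. We call $t$ the \emph{time}, and $|a|=\sum a_t$ the number of \emph{balls}.

\begin{lemma}[Separation Lemma]\label{lem.sep}
Fix finitely many finite labelings and an ordering of the nodes. There is an $L$ such that, for every $K\ge L$, some complete gallery splits into $n$ consecutive pieces, one for each node in the given order, with the following property. The piece of node $r$ crosses all $H_{\alpha_r,t}$ with $|t|\le K$, and its nonzero labels lie on those with $|t|\le L$.
\end{lemma}
\begin{proof}
For one of the labelings and an alcove $A$, let $\psi_A$ be the sum of the affine functions $a(\ip{\beta,\cdot}-k)$ over the panels before $A$ on a complete gallery through $A$. Here the panel lies in $H_{\beta,k}$ and has label $a$. Braid moves preserve this sum. Following a minimal gallery from any alcove $A'$ to $A$ shows that $\psi_A\ge\psi_{A'}$ on $A$. Hence two of these functions with the same gradient are equal. The gradient of $\psi_A$ is the charge before $A$, which takes finitely many values. So there are finitely many $\psi_A$, and all nonzero labels lie on hyperplanes $H_{\beta,k}$ with $|k|\le L$, for some $L$.

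Choose real numbers $c_r$, increasing in the given order, whose averages over distinct intervals of nodes are distinct. Take the gallery along a small generic translate of the line $\ip{\alpha_r,\xi}=\zeta-Mc_r$, $\zeta\in\mathbb R$. If $M$ is large, this line never comes within a prescribed distance of two different hyperplanes $H_{\beta,0}$ at once.

Suppose it crosses a panel with label $a>0$ and a nonsimple direction $\beta$. In a large neighborhood of this panel no other direction carries a nonzero label. The local rule therefore transports $a$ along the hyperplane, until we reach a face at which $\beta$ is the middle direction and the labels are $(0,a,0)$. But~\eqref{eq.lusztig} sends this triple to $(a,0,a)$, a contradiction. So only simple directions occur, and they occur in the required order.
\end{proof}

We call such galleries \emph{separated}. On them a labeling is \emph{read} as a list of $n$ sequences.

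\subsection{Trajectories}
Panels have types in $I$, normalized by an alcove whose panel of type $i$ has outward normal $\alpha_i$. Let $\beta_i(A)$ be the root that is the outward normal of the panel of type $i$ of an alcove $A$. For an element $x$ of an admissible crystal $B$, define $\wt_A(x)$ by
\[
\ip{\wt_A(x),\beta_i(A)}=\varphi_i(x)-\varepsilon_i(x)\qquad(i\in I).
\]
This is the image of $\wt(x)$ under a Weyl group element depending only on $A$. In particular, $\wt_A$ takes the same multiset of values as $\wt$.

Consider a forward step from $A$ to $A'$ through a panel of type $i$ and direction $\beta$. A \emph{state} $x\in B$ and an \emph{input} $a\ge0$ determine a new state and an \emph{output}
\begin{equation}\label{eq.step}
x'=f_i^{(\varphi_i(x)-a)_+}x,\qquad b=\varepsilon_i(x)+(a-\varphi_i(x))_+.
\end{equation}
Thus $x'$ is the element of the $i$-string of $x$ with $\varphi_i(x')=\min(a,\varphi_i(x))$, and
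\[
\wt_{A'}(x')=\wt_A(x)+(b-a)\beta.
\]
The step is reversible, since $\varepsilon_i(x)=\min(b,\varepsilon_i(x'))$ and $a=\varphi_i(x')+(b-\varepsilon_i(x'))_+$.

If $\varepsilon_i(y)=a$, then $b=\varepsilon_i(y\otimes x)$, and $x'$ is the right factor of the bottom of the $i$-string of $y\otimes x$. By associativity, a step in $B_1\otimes B_2$ is a step in $B_1$ whose output is used as input for $B_2$.

\begin{lemma}\label{lem.YB}
Start from the same state on the two forward galleries around a face of codimension two, with inputs satisfying the local rule. Then the final states agree, and the outputs satisfy the local rule.
\end{lemma}
\begin{proof}
This is clear for commuting types. Otherwise restrict to the two types involved, and call them $1$ and $2$. Let $y$ be a tableau on the letters $1,2,3$ with $n_{pq}$ letters $q$ in row $p$, and run it with zero inputs. Both galleries lead to the lowest weight element. Along $1,2,1$ the bracketing rule gives the first two outputs $n_{12}$ and $n_{13}$, and the weight gives the third, $n_{23}$. Along $2,1,2$ the first output is $n_{13}+(n_{23}-n_{12})_+$, and the weight determines the other two. The two triples are related by~\eqref{eq.lusztig}.

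This proves the lemma for zero inputs in any crystal of type $A_2$. In general, choose $y$ whose outputs are the given inputs, and apply the zero input case to $y\otimes x$.
\end{proof}

A \emph{trajectory} consists of an input labeling, an output labeling and a state at every alcove, such that~\eqref{eq.step} holds at every panel. By Lemmas~\ref{lem.extend} and~\ref{lem.YB}, a solution of~\eqref{eq.step} along one complete gallery extends uniquely to a trajectory.

A \emph{vacuum} is a trajectory with zero input and output. It has a constant weight $\wt_A$. There are finitely many vacua, and translations by the root lattice permute them. The elements with $\wt_A=\lambda$ form a vacuum $u$, the only one of weight $\lambda$.

Since $B$ is finite, a trajectory with finite input has finite output. Follow it along a periodic gallery. Far out in either direction the input and output vanish, so the states repeat periodically. The trajectory therefore starts on a vacuum $v$ and ends on a vacuum, which we denote by $v\cdot\ba$ if the input is $\ba$. Moreover, it reaches $v\cdot\ba$ within $|B|$ periods after the last nonzero input: by then some state has been repeated, and no output occurs between two states of equal weight when the input is zero.

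The final vacuum and the output determine the trajectory. More precisely, reverse all arrows of $B$, apply $\xi\mapsto-\xi$, and relabel the types accordingly. This gives an admissible crystal with the same vacua, of the same weights, in which input and output have changed roles. We call it the \emph{reversed crystal}.

For $x\in B$ and an alcove $A$, there is a unique trajectory with state $x$ at $A$, with no output before $A$ and no input after $A$. Its input and output are finite, and we call them the \emph{past} and the \emph{future} of $x$. Say that an input is \emph{absorbed} at $A$ if all of its charge, and none of the charge of its output, lies before $A$. We obtain a bijection
\begin{equation}\label{eq.count}
B\longleftrightarrow\{(v,\ba): \text{$v$ is a vacuum, and $\ba$, started from $v$, is absorbed at $A$}\},
\end{equation}
under which $\wt_A(x)$ is the weight of $v$ minus the charge of $\ba$.

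\begin{lemma}\label{lem.reach}
\textup{(a)} For any vacua $v,v'$ there is a finite labeling $\ba$ with $v\cdot\ba=v'$.

\textup{(b)} Let $B$ and $B'$ be admissible with the same top weight. If, starting from $u$, they give the same output for every finite input, then $B\cong B'$.
\end{lemma}
\begin{proof}
(a) Let $Z_A$ be the set of states at $A$ of trajectories with finite input that start from $v$. For a forward step of type $i$ from $A$ to $A'$ the input can be chosen freely, so $Z_{A'}$ contains $Z_A$ and $f_iZ_A$. Also $Z_A$ is invariant under a sublattice of translations of finite index, and any alcove has such a translate lying after any other alcove. Hence $Z_A=Z$ does not depend on $A$, and $Z$ is closed under all $f_i$.

It follows that $\sum_{x\in Z}(\varphi_i(x)-\varepsilon_i(x))\le0$, with equality only if $Z$ is a union of $i$-strings. The sum of these quantities over $i\in I$ is zero. So $Z$ is closed under all $e_i$ too, and $Z=B$. Now reach the state of $v'$ at some alcove and continue with zero input.

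(b) Let $Z_A$ be the set of pairs of states produced in $B$ and $B'$ by a common input. The two members of a pair have the same $\wt_A$. For a forward panel of type $i$ they also have the same $\varepsilon_i$, since this is the output for input zero. The argument of (a) shows that $Z_A$ is independent of $A$ and closed under the diagonal action of all $f_i$ and $e_i$. Its projections to the connected crystals $B$ and $B'$ commute with the crystal operators, so their fibers have constant size. Over the element of weight $\lambda$ this size is one.
\end{proof}

\subsection{Reduction to one node}
Suppose the input is pure of node $r$. On a gallery that is separated for both input and output and treats $r$ last, nothing happens before the last piece. So the output is pure of node $r$ too. Each vacuum $v$ thus defines a map $\T_r^v$ on sequences. We put $\T_r=\T_r^u$.

The output up to time $t$ depends only on the input up to time $t$, and the final vacuum is reached a bounded time after the last input. Hence
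\begin{equation}\label{eq.concat}
\T_r^v(a+a')=\T_r^va+\T_r^{v\cdot a}a'\qquad\text{if $a'$ lies sufficiently far to the right of $a$.}
\end{equation}
For the same reason, on a separated gallery with $K$ large, any trajectory with finite input is a succession of $n$ pure trajectories, each starting from the final vacuum of the preceding one. We always choose $K$ in this way.

A state or vacuum of weight $\lambda-m\alpha_r$ is said to have \emph{level $m$} at node $r$. The \emph{loss} of a sequence $a$ is $|a|-|\T_ra|$, which is the level of $u\cdot a$. By reversibility, $\T_r$ is injective on sequences without loss. Also $\T_ra=0$ implies $a=0$, since a trajectory with zero output coincides with its final vacuum.

\begin{lemma}\label{lem.node}
\textup{(a)} For any vacuum $v$, the coefficient of $\alpha_r$ in $\lambda-\wt(v)$ is the level of a vacuum at node $r$.

\textup{(b)} If $\lambda-\wt(v)$ is a multiple of $\alpha_r$, there are sequences $a,a'$ of node $r$ with $u\cdot a=v$ and $v\cdot a'=u$.

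\textup{(c)} If $B$ and $B'$ have the same top weight and the same maps $\T_1,\dots,\T_n$, and these have no loss, then $B\cong B'$.
\end{lemma}
\begin{proof}
On a separated gallery, the piece of node $s$ changes only the coefficient of $\alpha_s$ in the weight. Take a trajectory from $u$ to $v$. Reading node $r$ first gives (a). If we read it last, then in case (b) the vacuum before the last piece has weight $\lambda$, so it is $u$. For $a'$, take a trajectory from $v$ to $u$ and read node $r$ first. In (c), each piece starts and ends at $u$, so Lemma~\ref{lem.reach}(b) applies.
\end{proof}

\section{Solitons}\label{sec.solitons}

\subsection{Sequences}
Let $\delta_t$ be the sequence with a single ball at time $t$, and let $D$ be the shift $\delta_t\mapsto\delta_{t+1}$. Put $h(a)=\max_t(a_t+a_{t+1})$. For $j\ge0$ define the carrier map $T_j$ by
\[
c_t=\min(a_t,\,j-c_{t-1}),\qquad (T_ja)_t=a_t-c_t+c_{t-1},
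\]
with $c_t=0$ for $t\ll0$. It moves $c_t$ balls from $t$ to $t+1$. It is bijective, with its mirror image as inverse, and $T_ja=Da$ if and only if $h(a)\le j$.

In $B^{r,s}$ the state of level $c$ at node $r$ has $\varepsilon_i=c$ and $\varphi_i=s-c$ at a panel of direction $\alpha_r$. So~\eqref{eq.step} gives $\T_r=T_s$, while the maps at the other nodes are the identity. For a tensor product of KR crystals, $\T_r$ is therefore the composite of the maps $T_{s_i}$ with $r_i=r$. It has no loss, and by Lemma~\ref{lem.node} the only vacuum is $u$.

A \emph{$J$-soliton} is a sequence $(J-x)\delta_t+x\delta_{t+1}$ with $0\le x<J$. It is determined by its \emph{phase} $Jt+x$. A \emph{$J$-cluster} is a sum of $J$-solitons whose phases differ by at least $2J$. A cluster of two solitons is a \emph{pair}; the difference of the phases is its \emph{gap}, and the pair is \emph{tight} if the gap is $2J$.

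The map $T_s$ raises every phase in a $J$-cluster by $\min(s,J)$. For $s\ge J$ this holds because $T_s$ acts as $D$. For $s<J$, induction from left to right shows that the values of $c$ at the two sites of a soliton are $\min(J-x,s)$ and $(s-J+x)_+$.

Now fix $J\ge1$, and let $h(a)\le J$. Call two adjacent sites \emph{full} if their entries add up to $J$. Let $\nu(a)$ be the largest number of disjoint full couples. Delete such a maximum family and close the gaps by moving later entries to the left. The result $\bar a$ is the \emph{reduction} of $a$. It does not depend on the family: a maximal run of overlapping full couples reads $x,J-x,x,\dots$, and it leaves either nothing or a single $x$. The $J$-clusters are exactly the sequences with $\bar a=0$. Put $U=D^{-1}T_{J-1}$.

\begin{lemma}\label{lem.U}
The map $U$ permutes the sequences with $h\le J$ and preserves $\nu=\nu(a)$ and $\bar a$. We have $h(\bar a)<J$. For large $M$,
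\[
U^Ma=\gamma+D^{2\nu}\bar a,\qquad U^{-M}a=\bar a+\gamma',
\]
where $\gamma$ and $\gamma'$ are $J$-clusters of $\nu$ solitons, which move to $-\infty$ and $+\infty$ as $M$ grows.
\end{lemma}
\begin{proof}
For $T_{J-1}$ we have $a_t-c_t\in\{0,1\}$, with value $1$ exactly when $(t-1,t)$ is full and $a_{t-1}=c_{t-1}$. So $U$ chooses disjoint full couples greedily from the left, and in each it moves one ball from the right site to the left site. The inverse does the same in mirror image. Both maps preserve $h\le J$, by greediness, and both keep the chosen couples full. Hence $\nu$ and $\bar a$ are preserved.

Under iteration of $U$, the $i$th greedy couple never moves to the right, and it stays in place for at most $J$ steps. So all these couples eventually lie far to the left of the support of $\bar a$. By maximality of $\nu$, the sequence $\bar a$ then has no full couple. The argument for $U^{-1}$ is symmetric.
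\end{proof}

We define the \emph{solitons of $a$} recursively. With $J=h(a)$, they are $\nu(a)$ solitons of size $J$ together with the solitons of $\bar a$. Finally, let $E(a)=\sum_tc_t$ be the number of balls moved by $T_1$. These balls come from pairwise nonadjacent sites.

\subsection{Two nodes}
Let $g$ be a sequence of node $r'$ and $a$ a sequence of node $r\ne r'$. Consider the labeling that reads $g$ and then $a$ when $r'$ is treated before $r$.

\begin{lemma}\label{lem.two}
In the following cases this labeling reads $\Sigma_ga$ and then a sequence $\tilde g$ when $r$ is treated before $r'$.
\begin{enumerate}
\item If $r$ and $r'$ are not adjacent, then $\Sigma_g=\mathrm{id}$.
\item If they are adjacent and $g$ is a $j$-soliton, then $\Sigma_g=T_j$. Moreover $\tilde g$ is a $j$-soliton, whose phase is lower than that of $g$ by the number of balls of $a$ moved by $T_j$.
\item If they are adjacent and $h(g)\le1$, then $\Sigma_g=T_1^{|g|}$.
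\end{enumerate}
\end{lemma}
\begin{proof}
In case (1) the labeling is the sum of the two pure ones. Otherwise use the coordinates $X=\ip{\alpha_r,\xi}$ and $Y=\ip{\alpha_{r'},\xi}$. A labeling of the planar arrangement $X,Y,X+Y\in\ZZ$ pulls back to a labeling, since none of these three roots is a sum of two positive roots outside their span. At a lattice point, the labels of the six edges, named by compass directions, satisfy
\[
\mathsf{SE}=\min(\mathsf N,\mathsf W),\qquad \mathsf S=\mathsf N+\mathsf{NW}-\mathsf{SE},\qquad \mathsf E=\mathsf W+\mathsf{NW}-\mathsf{SE}.
\]
We prescribe $g$ in the far west and $a$ in the far north, and compute column by column. The result is $\Sigma_ga$ in the far south and $\tilde g$ in the far east.

(2) Between two columns, horizontal and diagonal edges alternate. We claim that their labels are supported on three consecutive edges, and that the diagonal labels leaving column $t$ add up to $c_t$. Suppose this holds for the edges entering column $t$. If they are diagonal, horizontal, diagonal, only the middle one produces a new diagonal label. If they are horizontal, diagonal, horizontal, the lower horizontal edge produces one only when the upper one has been used up. In both cases the new support is again three consecutive edges, and the new diagonal total is $\min(a_t,j-c_{t-1})=c_t$. The label in the far south is then $a_t-c_t+c_{t-1}$. Each diagonal unit lowers the phase of $g$ by one.

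(3) A single ball of $g$ traces a \emph{path}, which runs east and takes one diagonal step from each column with $c_t=1$. The vertical labels are $a$ north of the path and $T_1a$ south of it. In general the paths start at least two rows apart. The $i$th diagonal step of a path deposits a ball in the next column, so the next path below takes its $i$th diagonal step at most one column later. Hence the paths never meet, and each applies $T_1$.
\end{proof}

Use this labeling as input from a vacuum $v$, and suppose that the lemma applies to both $g$ and $g'=\T_{r'}^vg$. Reading the output in the two orders gives
\begin{equation}\label{eq.exchange}
\Sigma_{g'}\,\T_r^{v\cdot g}=\T_r^v\,\Sigma_g.
\end{equation}

\subsection{The action on solitons}
We fix a node $r$ and write $\T=\T_r$. Since $n\ge2$, there is an adjacent node $r'$.

\begin{proposition}\label{prop.commute}
The map $\T$ commutes with $D$ and with all $T_j$. It sends every $j$-soliton to a $j$-soliton, and raises the phase by a constant $P_j$.
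\end{proposition}
\begin{proof}
Translation by $-\alpha_{r'}$ fixes $u$ and acts on sequences as $D$. Suppose by induction that the maps of all nodes commute with $T_{j-1}$; note that $T_0=\mathrm{id}$.

Let $\sigma$ be a $j$-soliton and $b=\T\sigma$. Then $0<|b|\le j$. If $b$ is not a $j$-soliton, then $h(b)<j$ and so $T_{j-1}^jb=D^jb$. But $T_{j-1}^j\sigma=D^{j-1}\sigma$ gives $T_{j-1}^jb=D^{j-1}b$, which is absurd. So at every node $j$-solitons go to $j$-solitons, without loss. Now~\eqref{eq.exchange}, with $v=u$ and $g$ a $j$-soliton of node $r'$, says that $T_j\T=\T T_j$. The phase shift is constant because $T_1$ raises phases by one.
\end{proof}

\begin{proposition}\label{prop.content}
Let $J=h(a)>0$ and $b=\T a$. Then $h(b)=J$, $\bar b=\T\bar a$ and $1\le\nu(b)\le\nu(a)$. For large $M$, the cluster $\gamma$ of Lemma~\ref{lem.U} is sent to a cluster of $\nu(b)$ solitons.

Consequently, for each size, $\T$ does not increase the number of solitons and does not remove the last one. The loss of $a$ is the sum of the losses of $\gamma$ and $\bar a$.
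\end{proposition}
\begin{proof}
From $T_Ja=Da$ we get $T_Jb=Db$, so $h(b)\le J$. Apply Lemma~\ref{lem.U} to $a$ and $b$, with the same $J$. In the identity $\T U^{-M}a=U^{-M}b$, the clusters leave every fixed range of times to the right. Since earlier outputs do not depend on later inputs, $\T\bar a=\bar b$.

In $\T U^Ma=U^Mb$ the clusters lie far to the left, so by~\eqref{eq.concat} $\T\gamma$ is the cluster of $U^Mb$. Since $0<|\T\gamma|\le|\gamma|$, we get $1\le\nu(b)\le\nu(a)$. The last statements follow by induction on $J$.
\end{proof}

In particular $T_1$, which is the map of $B^{r,1}$, preserves the solitons of a sequence and commutes with $U$. The map $U$ lowers $\sum ta_t$ by $\nu(a)$, and $T_1$ raises it by $E(a)$. Hence $E(Ua)=E(a)$, and Lemma~\ref{lem.U} shows that \emph{$E(a)$ is the number of solitons of $a$}.

\section{Inductive proof of Theorem~\ref{thm.main}}\label{sec.main}

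\subsection{Outline of the proof}
Let $B$ carry a connected affine structure, and let $B'$ be the corresponding tensor product of KR crystals. The two have the same weight multiplicities. Fix a node $r$, and let $s_1,\dots,s_k$, with $k\le4$, now denote the widths of the factors of height $r$. Put $d=\ip{\lambda,\alpha_r}=\sum s_i$. Let $\T$ and $\T'$ be the maps of node $r$ for $B$ and $B'$. The map $\T'$ raises all phases of a $J$-cluster by
\[
P'_J=\sum_i\min(J,s_i)\le\min(4J,d),
\]
and $P'_J/J$ is weakly decreasing in $J$. We prove the following statement by induction on $m$, for all nodes together.

\smallskip
\noindent$(\mathrm C_m)$\quad \emph{No vacuum of $B$ has level in $\{1,\dots,m\}$, and $\T a=\T'a$ whenever $|a|\le m$.}
\smallskip

By Lemma~\ref{lem.node}(c), this proves the theorem. The statement $(\mathrm C_0)$ is trivial, and from now on we assume $(\mathrm C_{m-1})$. We first show that $\T$ and $\T'$ can differ on $m$ balls only through two numbers: the phase shift of an $m$-soliton and that of a tight pair. Two weight multiplicities express these numbers in terms of the vacua of level $m$. Finally we show that there are no such vacua.

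\subsection{Restarting a trajectory}
Fix a complete gallery, and consider the trajectory from $u$ with input $a$ and output $b$. Let $x_t$ be the state just before $H_{\alpha_r,t}$ is crossed. Let $\varepsilon,\varphi,f$ refer to the type of that panel, and let $z_t$ be the top of the string of $x_t$. Write $a_{<t}$ and $a_{>t}$ for the parts of $a$ before and after time $t$. Then $x_t$ has level $l=\sum_{s<t}(a_s-b_s)$, and
\[
\varepsilon(x_t)=(\T a_{<t})_t,\qquad\varphi(x_t)=\varepsilon(x_t)+d-2l.
\]
The future of $z_t$ is the part of $\T a_{<t}$ after time $t$, and it ends on $u\cdot a_{<t}$.

Suppose that the past $\tilde a$ of $z_t$ starts from $u$. Then the input
\begin{equation}\label{eq.restart}
\tilde a+\min(a_t,\varphi(x_t))\,\delta_t+a_{>t}
\end{equation}
produces the same states and outputs as $a$ after time $t$. It has the same loss as $a$, and it has $|a|-\sum_{s\le t}b_s$ balls.

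\begin{lemma}\label{lem.restart}
Let $a$ have $m$ balls, the last one at time $t$. Then $\T a$ and $\T'a$ agree up to time $t$. If they do not vanish up to time $t$, they are equal.
\end{lemma}
\begin{proof}
We have $\T a_{<t}=\T'a_{<t}$. So the states $x_t$ in $B$ and $B'$ have the same level, $\varepsilon$ and $\varphi$, and the first claim follows. The two states $z_t$ have the same future. Their level is less than $m$, so their pasts start from $u$. These pasts coincide, by $(\mathrm C_{m-1})$ and the injectivity of $\T'$. Thus~\eqref{eq.restart} is the same sequence for both crystals. If some output occurs up to time $t$, it has fewer than $m$ balls.
\end{proof}

\subsection{Pairs of solitons}
The next lemma does not use the induction hypothesis.

\begin{lemma}\label{lem.pair}
Suppose that $J=1$ or $P_J/J\le P_{J-1}/(J-1)$. Let $a$ be a pair of $J$-solitons with gap $g$, whose second phase is $J(t-1)+1$. Thus $a=\sigma+\omega+\delta_t$, where $\sigma$ is the first soliton and $\omega=(J-1)\delta_{t-1}$.
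\begin{enumerate}
\item We have $\T(\sigma+\omega)=\T\sigma+\T\omega$.
\item If $P_J=g+2J-1$ and $d\ge4J$, then $\T$ raises both phases of $a$ by $P_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $J=1$ there is nothing to prove. Call phase divided by size the center of a soliton. The center of $\omega$ exceeds that of $\sigma$ by at least $2-1/J$. By hypothesis the same is true of $\T\omega$ and $\T\sigma$.

If a $J$-soliton $(J-x)\delta_s+x\delta_{s+1}$ and a $(J-1)$-soliton are in this position, then the latter vanishes before time $s+2$ and has at most $J-x$ balls at time $s+2$. So their sum has $h=J$, and $U$ acts on it by moving the $J$-soliton alone. Now apply $U^M$ for large $M$ and use~\eqref{eq.concat}.

(2) Here $\T\sigma=J\delta_{t+1}$, and $\T\omega$ vanishes before time $t+3$. By (1), the state $z=x_t$ is the top of its string, with level $2J-1$ and $\varphi(z)=d-4J+2\ge2$. In particular $\T a$ vanishes up to time $t$.

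The element $fz$ has future $\delta_t+J\delta_{t+1}+\T\omega$, which ends on $u$. This sequence has at most two solitons, of the different sizes $J+1$ and $J-1$. By Proposition~\ref{prop.content} for the reversed crystal, the past $\tilde a$ of $fz$ starts from $u$. In what follows, reductions are taken with respect to the size $J+1$. By Proposition~\ref{prop.content} and injectivity, $h(\tilde a)=J+1$ and the reduction of $\tilde a$ is $D^{-2}\omega$.

Since $\varphi(fz)\ge1$, the input $1$ at time $t$ takes $z$ and $fz$ to the same state. Hence
\[
\T(\tilde a+\delta_t)=\delta_t+\T a.
\]
The left side has $h\ge J+1$, while $h(\T a)=J$. So both sides have $h=J+1$, and $(\T a)_{t+1}=J$. Taking reductions gives
\[
\T D^{-2}(\omega+\delta_t)=D^{-2}(\T a-J\delta_{t+1}).
\]
Thus $\T a=\T\sigma+\T(\omega+\delta_t)$, as claimed.
\end{proof}

\begin{lemma}\label{lem.exceptions}
We have $\T a=\T'a$ for $|a|=m$, except possibly in two cases:
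\begin{enumerate}
\item $a$ is an $m$-soliton and $m\le d$;
\item $m=2J$, $P'_J\ge4J-1$, and $a$ is a tight pair of $J$-solitons.
\end{enumerate}
In case \textup{(2)}, $\T$ sends tight pairs to tight pairs and raises their phases by a constant $P^*\ge4J-1$.
\end{lemma}
\begin{proof}
Both maps commute with $U$. If $a$ is not a cluster, then $U^Ma$ consists of two distant parts, each with fewer than $m$ balls, and we are done by~\eqref{eq.concat}. If $m>d$, the input $m\delta_0$ causes an output at time $0$, so Lemma~\ref{lem.restart} applies.

Let $a$ be a $J$-cluster with phases $p_1<\dots<p_\nu$, where $\nu\ge2$. After applying a power of $U$ we have $p_\nu=J(t-1)+1$, so that the last ball is at time $t$. Lemma~\ref{lem.restart} applies if $p_1+P'_J<J(t+1)$, that is, if
\[
P'_J\le p_\nu-p_1+2J-2.
\]
Since $P'_J\le4J$, this leaves only pairs: those with gap $2J+1$ when $P'_J=4J$, and tight ones when $P'_J\ge4J-1$. The former are covered by Lemma~\ref{lem.pair}(2), as $P_J=P'_J$ and $P_{J-1}=P'_{J-1}$.

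A tight pair could only lose $J$ balls, and no vacuum has level $J$. So its image is a pair. Every pair that is not tight is the image of such a pair, so by injectivity the image is tight. The phase shift is constant because the tight pairs form one orbit of $U$. Finally $\T'a$, and hence $\T a$, vanishes up to time $t$. This gives $P^*\ge4J-1$.
\end{proof}

If $m>d$, then case (2) does not occur and no element has level $m$, so $(\mathrm C_m)$ holds. Assume $m\le d$ from now on. The input $m\delta_0$ then causes no output at time $0$, so $P_m\ge m$. Put $\Delta_1=P_m-P'_m$. Put $\Delta_2=P^*-P'_J$ if case (2) occurs, and $\Delta_2=0$ otherwise. Note that $\Delta_2\ge-1$.

\subsection{Two weight multiplicities}
Let $V$ be the set of vacua of level $m$. For $v\in V$ choose $a$ with $u\cdot a=v$, by Lemma~\ref{lem.node}(b), and put $\eta(v)=E(a)-E(\T a)$. This is the number of solitons lost, so $\eta(v)\ge1$. The proof below applies to any choice of $a$.

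\begin{lemma}\label{lem.count}
We have $\Delta_1=\sum_{v\in V}(\eta(v)-2)$ and $\Delta_2=-\sum_{v\in V}(\eta(v)-1)$.
\end{lemma}
\begin{proof}
Let $r'$ be adjacent to $r$, and use the coordinates $X,Y$ from Lemma~\ref{lem.two}. We apply~\eqref{eq.count} to $B$ and $B'$, at an alcove lying over the triangle with vertices $(0,0)$, $(1,0)$, $(1,-1)$.

An element of level $m$ corresponds either to a vacuum in $V$, or to a sequence $a$ with $m$ balls such that $a$ is supported at times $\le0$ and $\T a$ at times $>0$. Among these sequences there are $P_m-m+1$ solitons and, in case (2), $P^*-3J+1$ tight pairs. The other sequences are the same for $B$ and $B'$. Hence
\begin{equation}\label{eq.first}
\Delta_1+\Delta_2+|V|=0.
\end{equation}
If $m=1$, then $\Delta_2=0$ and every $\eta(v)$ is $1$, and we are done.

Let $m\ge2$, and count the elements of weight $\lambda-m\alpha_r-\alpha_{r'}$. By $(\mathrm C_1)$ at node $r'$, a single ball of that node is delayed by the same amount $\kappa$ in $B$ and $B'$. By $(\mathrm C_1)$ and Lemma~\ref{lem.node}(a), the only vacua that contribute are $u$ and those in $V$.

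An input from $u$ reads a ball $\delta_s$ of node $r'$, followed by a sequence $a$ with $m$ balls. Its output reads $\delta_{s+\kappa}$ followed by $b=\T a$. Each of the two balls of node $r'$ traces a path. All of the input lies before our alcove if and only if $a$ vanishes after time $0$ and the triangle is north of the first path. The latter means that $s-E(a)\le-1$. None of the output lies before the alcove if and only if $T_1b$ vanishes up to time $0$ and the triangle is south of the second path. This means that $b$ vanishes before time $0$, that $b_0\le1$, and that $s+\kappa-b_0\ge0$.

So each suitable $a$ contributes $\kappa+E(a)-b_0$ values of $s$. The total contributions of the solitons and of the tight pairs are
\[
(P_m-m+2)(\kappa+1)-1\qquad\text{and}\qquad(P^*-3J+2)(\kappa+2)-1.
\]

Next let $v=u\cdot a\in V$. Consider the input that reads $\delta_s$ and then $T_1^{-1}a$. In the other order it reads $a$ and then a ball at time $s-E(a)$. In that order the output reads $\T a$ and then a ball at time $s+\kappa-E(\T a)$. Thus $v$ delays a ball of node $r'$ by $\kappa+\eta(v)$, and this is the contribution of $v$. Comparing with $B'$ gives
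\[
(\kappa+1)\Delta_1+(\kappa+2)\Delta_2+\sum_{v\in V}(\kappa+\eta(v))=0.
\]
Together with~\eqref{eq.first}, this proves the lemma.
\end{proof}

\subsection{Excluding vacua}

\begin{lemma}\label{lem.novac}
The set $V$ is empty.
\end{lemma}
\begin{proof}
Suppose not. Among the sequences with loss $m$, choose $a$ with the fewest balls. Every positive loss is at least $m$. By Proposition~\ref{prop.content}, we may therefore assume that $a$ is a $J$-cluster, where $J$ divides $m$. It has at least two solitons. Let $p_1<p_2<\cdots$ be its phases. We may shift them all by the same amount. By~\eqref{eq.restart}, we have a contradiction once we find $t$ such that
\begin{equation}\label{eq.goal}
\text{some output occurs up to time $t$, and the past of $z_t$ starts from $u$.}
\end{equation}

We claim that the pair formed by the first two solitons has no loss, and that the first phase of its image is at most $p_1+4J$.

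If $J<m$, then $2J\le m$. The claim follows from $(\mathrm C_{m-1})$ and Lemma~\ref{lem.exceptions}, since $\Delta_2\le0$ by Lemma~\ref{lem.count}.

Let $J=m$, so that $\eta(u\cdot a)=1$. As $\Delta_2\ge-1$, every $\eta(v)$ is at most $2$, and Lemma~\ref{lem.count} gives
\[
P_m\le P'_m-1\le4m-1.
\]
In particular the hypothesis of Lemma~\ref{lem.pair} holds. Arrange that $p_2=m(t-1)+1$, so that $a_{<t}=\sigma+\omega$ in the notation of that lemma.

Suppose that $P_m\le p_2-p_1+2m-2$. Then $\T\sigma$ has a ball at some time $\le t$. By Lemma~\ref{lem.pair}(1), the future of $z_t$ ends on $u$ and consists of at most one entry of $\T\sigma$ and a part of $\T\omega$. So it has $E\le2$ and fewer than $2m$ balls. In the reversed crystal such a sequence could only lose one of two equal solitons, of size less than $m$. No vacuum has such a level, so~\eqref{eq.goal} holds, a contradiction. The only remaining possibility is $p_2-p_1=2m$ and $P_m=4m-1$. Then $d\ge P'_m=4m$, and Lemma~\ref{lem.pair}(2) proves the claim.

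By the claim, $a$ has a third soliton. Arrange now that $p_3=Jt$. Then $a_{<t}$ is the first pair, and $p_1+4J\le Jt$. So the first output soliton has left completely by time $t$. Thus $z_t$ has level at most $J\le m$, and its future ends on $u$. If its past started from a vacuum of level $m$, then $z_t$ would lie on that vacuum and its future would end there. So its past starts from $u$, and~\eqref{eq.goal} holds again.
\end{proof}

Lemmas~\ref{lem.count} and~\ref{lem.novac} give $\Delta_1=\Delta_2=0$. With Lemma~\ref{lem.exceptions} this proves $(\mathrm C_m)$, and Theorem~\ref{thm.main} follows. \qed

\section{Proof of Theorem~\ref{thm.rect}}\label{sec.rect}

If all $\lambda^i$ are rectangles, then $\prA$ is connected. Conversely, let $B=B(\lambda^1)\otimes\dots\otimes B(\lambda^\ell)$ carry a connected affine structure. We show that $B$ has too many elements near its top weight unless all factors are rectangles.

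Let $k_r$ be the number of $\lambda^i$ that have a column of height $r$. This is the multiplicity of the weight $\lambda-\alpha_r$. Let $p_r$ be the delay of a single ball under $\T_r$, and let $Y_r$ be the set of vacua of level $1$ at node $r$. By~\eqref{eq.count},
\[
k_r=p_r+|Y_r|.
\]
Call a sequence \emph{sparse} if $h\le1$.

\begin{lemma}\label{lem.sparse}
Every $v\in Y_r$ equals $u\cdot g_v$ for some sparse sequence $g_v$ of node $r$.
\end{lemma}
\begin{proof}
Let $Y\subseteq Y_r$ be the set of vacua of this form. It is stable under translations. We first show that $u\cdot T_ja\in Y$ implies $u\cdot a\in Y$, for $j\ge1$.

Read a $j$-soliton of an adjacent node before $a$. Lemma~\ref{lem.two}(2) gives $u\cdot a=(u\cdot T_ja)\cdot\tilde\sigma$ for some $j$-soliton $\tilde\sigma$. Suppose $u\cdot T_ja=u\cdot g$ with $g$ sparse, so that $g=T_jD^{-1}g$. Apply the same lemma to $D^{-1}g$, choosing the phase of the soliton so that $\tilde\sigma$ is the same. We obtain $u\cdot a=u\cdot D^{-1}g\in Y$.

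By Lemma~\ref{lem.node}(b), it remains to show that $u\cdot a\in Y$ whenever $a$ has loss $1$. We use induction on $J=h(a)$. For $J\ge2$, the cluster $\gamma$ of Lemma~\ref{lem.U} has no loss, because its loss is a multiple of $J$. So $u\cdot U^Ma=u\cdot D^{2\nu}\bar a$, which lies in $Y$ by induction. Since $U=D^{-1}T_{J-1}$, the first part gives $u\cdot a\in Y$.
\end{proof}

For a set $F$ of nodes, let $c_s$ be the number of neighbors of the node $s$ in $F$.

\begin{lemma}\label{lem.many}
There are at least $\prod_{r\in F}|Y_r|$ vacua $w$ of weight $\lambda-\sum_{r\in F}\alpha_r$ such that $\T_s^w=T_1^{c_s}\T_s$ for all $s\notin F$.
\end{lemma}
\begin{proof}
We add one node $r$ at a time. Let $w_0$ be a vacuum obtained for the previous set, so that $\T_r^{w_0}=T_1^c\T_r$ for some $c$. For $v\in Y_r$ put $w=w_0\cdot g_v$. The sequence $\T_r^{w_0}g_v$ is sparse and has $|g_v|-1$ balls, so $w$ has the right weight. By~\eqref{eq.exchange}, $\T_s^w$ equals $T_1\T_s^{w_0}$ if $s$ is adjacent to $r$, and $\T_s^{w_0}$ for the other nodes $s\notin F$.

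It remains to recover $v$ and $w_0$ from $w$. Applying~\eqref{eq.concat} to both $\T_r^{w_0}$ and $\T_r$ gives $\T_r^wa=T_1^c\T_r^va$ for all $a$ far to the right. By Lemma~\ref{lem.node}(b) there is an $a$ with $v\cdot a=u$. We may move it far to the right by a translation that fixes all vacua. If $v'\in Y_r$ leads to the same $w$, then $\T_r^{v'}a=\T_r^va$. Comparing weights gives $v'\cdot a=u$, and reversibility gives $v'=v$. Finally, $w$ and the output $T_1^c\T_rg_v$ determine $w_0$.
\end{proof}

We record weight multiplicities in the ring $\ZZ[y_1,\dots,y_n]/(y_1^2,\dots,y_n^2)$. For a crystal with top weight $\mu$, the coefficient of $\prod_{r\in F}y_r$ in its character is the multiplicity of $\mu-\sum_{r\in F}\alpha_r$. For every $s\ge1$, the character of $B(s\omega_r)$ is
\[
Q_r=1+\sum_{i\le r\le j}y_iy_{i+1}\cdots y_j=1+y_rQ_{r-1}Q_{r+1},\qquad\text{where }Q_0=Q_{n+1}=1.
\]

Let $w$ be as in Lemma~\ref{lem.many}. Consider an input whose charge is a sum of distinct simple roots $\alpha_s$ with $s\notin F$. On a separated gallery it consists of single balls. By~\eqref{eq.exchange}, the passage of one ball does not change the maps of the other nodes, so the ball of node $s$ is delayed by $p_s+c_s$. The output is therefore the same as in the KR product $\bigotimes_s(B^{s,1})^{\otimes(p_s+c_s)}$.

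By~\eqref{eq.count}, $w$ thus contributes $\prod_{r\in F}y_r\prod_sQ_s^{p_s+c_s}$ to the character of $B$. Summing over $w$ and $F$, we find that, coefficient by coefficient,
\begin{equation}\label{eq.lower}
\ch B\ \ge\ \prod_rQ_r^{p_r}\bigl(1+|Y_r|\,y_rQ_{r-1}Q_{r+1}\bigr)=\prod_rQ_r^{k_r}.
\end{equation}

On the other hand, if $\mu=\sum m_r\omega_r$, then $B(\mu)$ is a component of $\bigotimes_rB(m_r\omega_r)$. Hence $\ch B(\mu)\le\prod_{m_r>0}Q_r$. Suppose that $\mu$ is not a rectangle, and let $i<j$ be consecutive column heights of $\mu$. The coefficient of $y_i\cdots y_j$ on the right is $j-i+2$.

On the left it is $j-i+1$. Indeed, a tableau of this weight arises from the highest weight tableau by changing the last entry of row $i$ into some $k$ with $i<k\le j+1$, and raising the last entries of rows $k,\dots,j$ by one. Multiplying these inequalities for $\mu=\lambda^1,\dots,\lambda^\ell$ contradicts~\eqref{eq.lower}, unless all $\lambda^i$ are rectangles. \qed

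\section{Five tensor factors}\label{sec.five}

\subsection{The construction}
The elements of $B=B(\omega_1)^{\otimes5}$ are words $w$ of length five. List the positions of the letters $1$ in increasing order, then those of the letters $2$, and so on. This gives a permutation $\pi(w)$ of $1,\dots,5$, cut into $n+1$ increasing and possibly empty blocks. These data determine $w$. The classical component of $w$ has the Robinson--Schensted shape of $\pi(w)$.

For $j=2,3,4$, let $K_j$ be the Knuth move on positions $j-1,j,j+1$ of a permutation. It exchanges the smallest and the largest of these three entries, unless they are monotone, in which case it does nothing. The operator $f_i$ preserves the recording tableau of the subword in the letters $i,i+1$, and a word in two letters is determined by its content and recording tableau. This gives the following description for $1\le i\le n$.

\smallskip
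\noindent$(*)$\quad \emph{The word $f_iw$ is the unique word, if there is one, that has one $i$ fewer and one $i+1$ more than $w$, and whose permutation arises from $\pi(w)$ by moves $K_j$ inside the union of the blocks $i$ and $i+1$.}
\smallskip

Let $\rho$ move the last entry of a permutation to the front. The operator $\prA$ adds $1$ to each letter modulo $n+1$. So it rotates the blocks and replaces $\pi$ by $\rho^m\pi$, where $m$ is the number of letters $n+1$. We have $\rho K_j=K_{j+1}\rho$ for $j=2,3$.

Define the following involutions of the set of permutations, written as products of transpositions:
\begin{gather*}
\tau_2=(21453,\,21354),\qquad\tau_3=(32145,\,42135),\qquad\tau_4=(53214,\,54213),\\
\tau_0=(21435,\,21534)(24135,\,25134),\qquad\theta=\tau_0\tau_2\tau_3\tau_4.
\end{gather*}
Each transposition exchanges two permutations with the same descent set and the same shape. The shapes that occur are $(3,2)$, $(3,1,1)$ and $(2,1,1,1)$. Hence $\theta$ induces an involution $\Theta$ of $B$ that preserves content and shape.

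\begin{proposition}\label{prop.exotic}
The map $\Theta\,\prA\,\Theta$ is a promotion operator on $B$.
\end{proposition}
\begin{proof}
Put $K'_j=\theta K_j\theta$. For $j\ge3$, the permutations moved by $\tau_j$ are fixed by the two Knuth moves other than $K_j$. Those moved by $\tau_2$ are fixed by $K_3$. Moreover,
\[
21453\overset{K_4}{\longleftrightarrow}21435\overset{K_2,K_3}{\longleftrightarrow}24135,
\qquad
21354\overset{K_4}{\longleftrightarrow}21534\overset{K_2,K_3}{\longleftrightarrow}25134,
\]
and $K_4$ fixes $24135$ and $25134$. So $\tau_0$ commutes with $K_2$ and $K_3$, and $\tau_0\tau_2$ commutes with $K_4$. It follows that $K'_j=\tau_jK_j\tau_j$ for $j=2,3,4$. Since $\rho\tau_j=\tau_{j+1}\rho$, we get $\rho K'_j=K'_{j+1}\rho$ for $j=2,3$.

Let $\tilde B$ be the set of words with the classical operators $\Theta e_i\Theta$ and $\Theta f_i\Theta$. They are described by $(*)$ with $K'_j$ in place of $K_j$. For $i<n$, the rotation $\rho^m$ carries the moves $K'_j$ inside the blocks $i,i+1$ of $w$ to the moves inside the blocks $i+1,i+2$ of $\prA(w)$. Thus $\prA$ is a promotion operator on $\tilde B$. Transporting it by the isomorphism $\Theta:\tilde B\to B$ proves the proposition.
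\end{proof}

From now on we work in the affine crystal $\tilde B$. For a word with two distinct letters, we write its permutation as two blocks $X|Y$. The moves $K'_j$ relate the permutations of shape $(3,2)$ of this form as follows:
\begin{equation}\label{eq.table}
\begin{gathered}
245|13\sim25|134,\qquad235|14\sim24|135,\\
135|24\sim35|124,\qquad145|23\sim45|123,\qquad345|12\sim34|125.
\end{gathered}
\end{equation}
For the ordinary Knuth moves, the right sides in the first line are interchanged.

\subsection{Proof of Theorem~\ref{thm.five}}
We first show that $\tilde B$ is simple. The set of extremal words is stable under $\prA$ and the $S_i$, and the content of an extremal word is a permutation of its shape $\mu$. We must exclude all $\mu\ne(5)$.

For $\mu=(4,1)$, $(2,2,1)$ and $(1^5)$, the classical components of shape $\mu$ are unchanged. So the extremal words of this shape would also be extremal in $(B^{1,1})^{\otimes5}$, which has none.

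Let $\mu=(3,1,1)$ or $(2,1,1,1)$, and rotate the word so that the repeated letter is the smallest one. Then $\pi$ has a decreasing subsequence meeting every nonempty block, so its last two entries decrease. After the last entry is rotated to the front, no decreasing subsequence contains both of them. The shape then has too few rows, a contradiction.

For $\mu=(3,2)$, alternately apply~\eqref{eq.table} and exchange the two blocks by a rotation. The five permutations on the left of~\eqref{eq.table} lead respectively to $134|25$, $124|35$, $124|35$, $123|45$ and $125|34$. None of these has shape $(3,2)$. Hence $\tilde B$ is simple, and in particular connected.

Next we compute the map of node $1$ on a tight pair. A state of weight $5\omega_1-c\alpha_1$ is a word $X|Y$ with $|Y|=c$. Crossing a panel of a direction other than $\alpha_1$ only renames a letter, and leaves $X|Y$ unchanged. At a panel of direction $\alpha_1$ and type $i$, the blocks $X$ and $Y$ hold the letters $i$ and $i+1$. The step~\eqref{eq.step} moves along the $i$-string to some $X'|Y'$, and the new state is $Y'|X'$. For the input $\delta_0+\delta_2$ we obtain:
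\[
\begin{array}{c|c|c|c|c}
t&X|Y&\text{input}&X'|Y'&\text{output}\\\hline
0&12345|\emptyset&1&1|2345&0\\
1&2345|1&0&2|1345&0\\
2&1345|2&1&13|245&0\\
3&245|13&0&25|134&0\\
4&134|25&0&3|1245&1\\
5&1245|3&0&4|1235&0\\
6&1235|4&0&5|1234&0\\
7&1234|5&0&\emptyset|12345&1
\end{array}
\]
Only the step at time $3$ involves the modified moves. Thus
\[
\T_1(\delta_0+\delta_2)=\delta_4+\delta_7,
\]
and the gap of this pair of $1$-solitons changes from $2$ to $3$.

Finally, let $B_0$ be a tensor product of rectangles with its KR structure. The map $\prA\otimes\prA$ is a promotion operator on $\tilde B\otimes B_0$, which is classically isomorphic to $B(\omega_1)^{\otimes5}\otimes B_0$. The resulting affine crystal is simple, and hence connected. Its map of node $1$ is the composite of the maps of $\tilde B$ and $B_0$, so it also changes the gap from $2$ to $3$. In every tensor product of KR crystals that map preserves gaps. Since it is an isomorphism invariant, $\tilde B\otimes B_0$ is not such a product. \qed

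\begin{thebibliography}{99}

\bibitem{AK} T.~Akasaka and M.~Kashiwara, \emph{Finite-dimensional representations of quantum affine algebras}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 839--867.

\bibitem{As} S.~Assaf, \emph{A combinatorial realization of Schur--Weyl duality via crystal graphs and dual equivalence graphs}, arXiv:0804.1587.

\bibitem{BST} J.~Bandlow, A.~Schilling and N.~M.~Thi\'ery, \emph{On the uniqueness of promotion operators on tensor products of type $A$ crystals}, J. Algebraic Combin. \textbf{31} (2010), 217--251; arXiv:0806.3131.

\bibitem{De} T.~Denton, \emph{Excursions into algebra and combinatorics at $q=0$}, arXiv:1108.4379.

\bibitem{FJMMT} B.~Feigin, M.~Jimbo, T.~Miwa, E.~Mukhin and Y.~Takeyama, \emph{Particle content of the $(k,3)$-configurations}, arXiv:math/0212348.

\bibitem{FOY} K.~Fukuda, M.~Okado and Y.~Yamada, \emph{Energy functions in box ball systems}, arXiv:math/9908116.

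\bibitem{GIP} M.~Glick, R.~Inoue and P.~Pylyavskyy, \emph{Soliton cellular automata associated with infinite reduced words}, arXiv:1712.08989.

\bibitem{Ka02} M.~Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem{Ka05} M.~Kashiwara, \emph{Level zero fundamental representations over quantized affine algebras and Demazure modules}, Publ. Res. Inst. Math. Sci. \textbf{41} (2005), 223--250.

\bibitem{LP} T.~Lam and P.~Pylyavskyy, \emph{Total positivity for loop groups II: Chevalley generators}, arXiv:0906.0610.

\bibitem{Lu} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

\bibitem{MPW} J.~McDonough, P.~Pylyavskyy and S.~Wang, \emph{Kirillov--Reshetikhin dual equivalence graphs}, arXiv:2510.24490.

\bibitem{Sh} M.~Shimozono, \emph{Affine type $A$ crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties}, J. Algebraic Combin. \textbf{15} (2002), 151--187.

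\bibitem{TS} D.~Takahashi and J.~Satsuma, \emph{A soliton cellular automaton}, J. Phys. Soc. Japan \textbf{59} (1990), 3514--3519.

\bibitem{Wa} S.~O.~Warnaar, \emph{The Andrews--Gordon identities and $q$-multinomial coefficients}, Comm. Math. Phys. \textbf{184} (1997), 203--232.

\end{thebibliography}

\end{document}
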